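# Simply connected open 3-manifolds in compact locally 1-connected spaces embed in ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a simply connected open 3-manifold embeds as an open subset of a compact, locally connected, locally 1-connected metric space if and only if it embeds in $\mathbb R^3$. Both conditions are equivalent to finite generation of one group for each knot in the manifold. The equivalence fails for open 3-manifolds homotopy equivalent to a circle.

## 1. Introduction

Which contractible open 3-manifolds are open subsets of reasonable compact spaces?

Kister and McMillan [KM] showed that an example of Bing does not embed in $S^3$, and Haken [Ha] showed that it embeds in no compact 3-manifold. Messer and Wright [MW] decided embeddability in compact 3-manifolds for manifolds exhausted by submanifolds bounded by a torus.

Call a metric space $LC^1$ if it is locally connected and locally 1-connected. Every ANR is $LC^1$. Haken's method does not apply to such spaces. Sternfeld [Ste] constructed a contractible open 3-manifold that is an open subset of no compact $LC^1$ space. Gu [Gu] corrected Sternfeld's proof and obtained the same conclusion for Bing's example. Gu, Wang and Zou [GWZ] extended it to a family $W(K,m)$ built by Whitehead doubling from any nontrivial knot $K$. These results concern particular unions of solid tori, and each rests on a rank estimate for particular knot groups.

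In the positive direction, Brin and McMillan [BM] and Thickstun [T1] resolved generalized 3-manifolds with 0-dimensional singular set, assuming the Poincaré conjecture. In that setting the compact space adds only a totally disconnected set to the manifold.

We treat all simply connected open 3-manifolds and all compact $LC^1$ spaces. For a connected noncompact manifold $V$, let $V^+=V\cup\{\infty\}$ be its one-point compactification and put
$$A(V)=\operatorname{im}\big(\pi_1V\to\pi_1V^+\big).$$
For a tame knot $\kappa$ in a 3-manifold $W$, let $W_\kappa$ be the complement of an open tubular neighbourhood of $\kappa$.

**Theorem A.** *For a simply connected open 3-manifold $W$ the following are equivalent.*

- (a) *$W$ embeds in $\mathbb R^3$.*
- (b) *$W$ embeds as an open subset of a compact $LC^1$ space.*
- (c) *$A(W_\kappa)$ is finitely generated for every tame knot $\kappa\subset W$.*

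There is no restriction on the genus of $W$, its number of ends, or the dimension of the compact space. The three-dimensional nonembedding theorems of [Ste, Gu, GWZ] follow, since Haken finiteness shows that those manifolds do not embed in $S^3$. The theorem also shows that the obstruction used in those papers, failure of finite generation for a knot complement, is the only obstruction. Condition (c) may be compared with Tucker's criterion [Tu] for missing-boundary manifolds. Section 7 shows that (b) does not imply embeddability in any compact 3-manifold when $\pi_1W=\mathbb Z$.

The proof has two main ingredients. The first is a general fact about fundamental groups.

**Theorem B.** *Let $Y$ be a metric space and let $u\ne y$ be points of $Y$. Let $A$ be the image of $\pi_1(Y\setminus\{y\},u)$ in $\pi_1(Y,u)$. Then $\Gamma\cap A$ is finitely generated for every finitely generated subgroup $\Gamma\le\pi_1(Y,u)$.*

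The second says that finitely many relations which hold in $W^+$ can be realized in a closed manifold.

**Theorem C.** *Let $W$ be a simply connected open 3-manifold and $C\subset W$ a compact connected 3-submanifold. Let $f:K\to W^+$ be a map of a compact 2-dimensional polyhedron that is PL over a neighbourhood of $C$. Then there are a closed oriented 3-manifold $P\supset C$ and a map $K\to P$ that agrees with $f$ on $f^{-1}(C)$ and sends the rest of $K$ into $P\setminus\operatorname{int}C$.*

Theorem B gives (b)⇒(c). Given (c), Theorem C produces embeddings of larger and larger parts of $W$ in $S^3$, under which the groups of each given knot are quotients of one fixed group. Agol and Liu's solution of Simon's conjecture [AL] then leaves only finitely many knot types. We deduce that a subsequence of the embeddings can be assembled into an embedding of $W$.

**Credit for methods.** Section 2 uses Dunwoody's tracks and Stallings' proof of Grushko's theorem. Sections 3 and 4 are indebted to the use of proper planar surfaces and planar coverings by Brin, McMillan and Thickstun [BM, T1, BT]; Theorem C is a relative of Thickstun's extended loop theorem. As I recall it, [T2] studies finiteness conditions on homology 3-manifolds that are related to (c). I have not been able to compare it in detail. No result of those four papers is used.

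**Conventions.** Manifolds are PL, and are smoothed when transversality is needed. A *2-complex* is a compact polyhedron of dimension at most 2. We write $\operatorname{Fr}$ for the frontier. A surface is *$\pi_1$-injective* if each of its components is.

## 2. Pushing 1-skeleta off a point

Fix a metric space $Y$ and a point $y\in Y$. Let $Y'$ be an open neighbourhood of $y$.

An *exit* at $z\in Y'$ is a path in $Y'$ from $z$ to a point of $Y'\setminus\{y\}$. It is taken up to homotopies that fix $z$ and keep the terminal point in $Y'\setminus\{y\}$. Exits are transported along paths by concatenation. So for a map $f:K\to Y'$ of a 2-complex, the exits at the points $f(x)$ form a covering space of $K$.

A *section* will mean a section of this covering over a subset of $K$. Over $f^{-1}(Y'\setminus\{y\})$ the constant paths give the *constant section*. A homotopy of $f$ carries sections along.

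We use the following observation repeatedly.

> $(*)$ If a section is given over a subcomplex $K_1$, then $f$ can be homotoped so that the 1-skeleton of $K_1$ misses $y$ and the section is constant there. The homotopy can be stationary on any subcomplex of $K_1$ that already misses $y$ and carries the constant section.

Indeed, drag each vertex along its exit. Each edge then becomes homotopic, relative to its endpoints, to a path missing $y$.

**Proposition 2.1.** *Let $f:K\to Y$ be a map of a 2-complex. Every section over a subpolyhedron $K_0$ extends over a polyhedral neighbourhood $K_1$ of $K_0$ such that $f$ sends every loop in $\operatorname{Fr}K_1$ to a null-homotopic loop in $Y$.*

A *normal class* $\mathcal N$ in $Y'$ is a choice of normal subgroups of the groups $\pi_1(Y',z)$, compatible with change of base point. Call $\mathcal N$ *good* if the following holds for every map $f:K\to Y'$ of a 2-complex: every section over a subpolyhedron extends over a polyhedral neighbourhood whose frontier loops are sent into $\mathcal N$.

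The class of all loops is good, as one sees by taking a regular neighbourhood. We must show that the trivial class in $Y$ is good.

**Lemma 2.2.** *Let $Y''\subset Y'$ be open neighbourhoods of $y$. If $\mathcal N$ is good in $Y''$, then the normal class it generates in $Y'$ is good.*

*Proof.* Let $f:K\to Y'$ and a section over $K_0$ be given. We may delete the open triangles of $K_0$ and restore them at the end, so assume that $K_0$ is a graph. By $(*)$ we may assume that $f(K_0)$ misses $y$ and that the section is constant.

Choose a polyhedral neighbourhood $K^{\rm out}$ of $f^{-1}(y)$ inside $f^{-1}(Y'')\setminus K_0$. Let $K^{\rm in}$ be the closure of its complement. Apply goodness of $\mathcal N$ to $f|K^{\rm out}$ and the constant section over $K^{\rm in}\cap K^{\rm out}$. This gives a neighbourhood $K_1^{\rm out}$ of that set in $K^{\rm out}$. Take $K_1=K^{\rm in}\cup K_1^{\rm out}$, with the constant section over $K^{\rm in}$. ∎

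**Lemma 2.3.** *The intersection $\mathcal N$ of a chain of good normal classes in $Y'$ is good.*

*Proof.* Let $f:K\to Y'$ and a section over $K_0$ be given. We may assume that $K$ is connected. Fix a triangulation in which $K_0$ is a subcomplex.

Since $\pi_1K$ is countable, the chain contains a sequence $\mathcal N^1\supset\mathcal N^2\supset\cdots$ such that any loop of $K$ sent into every $\mathcal N^n$ is sent into $\mathcal N$. Extend the section successively over $K_1\subset K_2\subset\cdots$, where $K_n$ is a neighbourhood of $K_{n-1}$ and the loops of $\tau_n=\operatorname{Fr}K_n$ are sent into $\mathcal N^n$. By passing to a small regular neighbourhood at each stage, we make $\tau_n$ bicollared and disjoint from the vertices. The $\tau_n$ are pairwise disjoint.

A *wall of level $n$* is a component of the preimage of $\tau_n$ in the universal cover $\widetilde K$. Each wall separates $\widetilde K$ into two parts, and the walls of level $n$ are the edges of a tree $T_n$. Each edge of $T_n$ joins an *inner* vertex, lying over $K_n$, to an outer one. A section over $K_n$ amounts to a $\pi_1K$-equivariant map from the inner vertices to the fibre of the covering of exits.

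We now straighten the walls. Fix $m$. On each edge of $\widetilde K$, mark one point for each wall of level at most $m$ that separates its endpoints. Place these points evenly, in the order in which the walls separate the endpoints. In each triangle join points belonging to the same wall by a segment. The segments are disjoint, because the three vertices span a tripod in the tree dual to these walls.

The construction is equivariant, so it yields a disjoint union of tracks in $K$. Let $\sigma_n$ be the union of those of level $n$. The *type* of a track is its list of intersection numbers with the edges; it determines the track up to isotopy. The types occurring in $\sigma_n$ do not depend on $m\ge n$.

A loop in $\sigma_n$ acts on $\widetilde K$ preserving a wall of level $n$. It is therefore freely homotopic into $\tau_n$ and is sent into $\mathcal N^n$.

The number of disjoint, pairwise nonparallel tracks in a finite 2-complex is bounded [Du, Theorem 2.2]. Hence only finitely many types occur in all the $\sigma_n$ together. Choose $n$ so large that each type in $\sigma_n$ occurs at infinitely many levels. Then all loops of $\sigma_n$ are sent into $\mathcal N$.

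The complementary regions of the preimage of $\sigma_n$ map equivariantly to the vertices of $T_n$. This map is the natural one on the vertices of $\widetilde K$, and crossing a segment corresponds to crossing its wall. Let $K_*\subset K$ be the closure of the union of the regions that map to inner vertices. Then $\operatorname{Fr}K_*=\sigma_n$. No wall meets the preimage of $K_0$, so $K_*$ is a neighbourhood of $K_0$. The equivariant map on inner vertices defines a section over $K_*$ extending the given one. ∎

*Proof of Proposition 2.1.* Let $Y_0=Y$, and for $j\ge1$ let $Y_j$ be the open ball of radius $1/j$ about $y$. Consider sequences $(\mathcal N_j)$ in which $\mathcal N_j$ is good in $Y_j$ and every loop of $\mathcal N_{j+1}$ belongs to $\mathcal N_j$. By Lemma 2.3 and Zorn's lemma there is a minimal such sequence.

The classes generated by $\mathcal N_{j+1}$ in $Y_j$ form another such sequence, by Lemma 2.2. By minimality, $\mathcal N_j$ is generated by $\mathcal N_{j+1}$ for all $j$.

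So a loop in $\mathcal N_0$ bounds a singular disc with finitely many holes in $Y_0$, whose other boundary loops lie in $\mathcal N_1$. Fill each hole by a disc with holes in $Y_1$ whose new boundary loops lie in $\mathcal N_2$, and continue. Send the points that are never filled to $y$. The resulting map of the disc is continuous, since the holes of stage $j$ are mapped into $Y_j$. Thus $\mathcal N_0$ is trivial. ∎

**Corollary 2.4.** *Suppose that $U=Y\setminus\{y\}$ is nonempty and path connected. Let $f:K\to Y$ send a subpolyhedron $K_0$ into $U$. Then there is a map $K\to Y$ that agrees with $f$ on $K_0$ and sends the 1-skeleton of a triangulation of $(K,K_0)$ into $U$.*

*Proof.* Apply Proposition 2.1 to the constant section, and apply $(*)$ to $K_1$. It remains to redefine the map on $K_2=\overline{K\setminus K_1}$.

Fix $u\in U$ and send the vertices outside $K_1$ to $u$. Loops in $\operatorname{Fr}K_1$ are null-homotopic in $Y$. Using a spanning forest of $\operatorname{Fr}K_1$, we can therefore choose paths $p_v$ in $U$ from $u$ to the images of the vertices $v$ of $K_2$, such that the image of each edge $vw$ of $\operatorname{Fr}K_1$ is homotopic in $Y$ to $p_v^{-1}p_w$. Send every other edge $vw$ of $K_2$ to $p_v^{-1}p_w$. The map then extends over the triangles. ∎

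We need a relative form of Grushko's theorem. The proof follows Stallings [Sta].

**Lemma 2.5.** *Suppose that $G_1*G_2$ is generated by a subgroup $B\le G_1$ and $r$ further elements. Then there are $p,q$ with $p+q\le r$ such that $G_1$ is generated by $B$ and $p$ elements, and $G_2$ by $q$ elements.*

*Proof.* Consider finite connected based graphs with first Betti number at most $r$, in which each oriented edge has a colour $i\in\{1,2\}$ and a label in $G_i$. Add loops of colour 1 at the base vertex, labelled by the elements of $B$. Require that every element of $G_1*G_2$ is read along a based loop. Such graphs exist; choose one with the fewest vertices.

Suppose it has more than one vertex. Then some path with distinct endpoints reads 1. By the normal form theorem a shortest such path has a single colour $i$. Say it runs from $v$ to $w$, where $w$ is not the base vertex.

Let $e$ be the last edge of an embedded path of colour $i$ from $v$ to $w$. Slide the initial end of $e$ back to $v$. Then slide all other edge-ends of colour $i$ at $w$ across $e$, relabelling as we slide. This changes neither the Betti number nor the elements read along paths of colour $i$ between given vertices.

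Now $e$ is the only edge of colour $i$ at $w$. Its label is therefore read along a loop of colour $i$ at $v$ that avoids $e$. Slide $e$ around that loop to make its label 1, and contract $e$. This contradicts minimality.

So the graph has one vertex. Projecting to the two factors gives the result. ∎

*Proof of Theorem B.* Choose a finitely generated subgroup $B=\langle b_1,\dots,b_m\rangle\le\Gamma\cap A$ and elements $s_1,\dots,s_r$ that together generate $\Gamma$, with $r$ as small as possible. Let $a\in\Gamma\cap A$. We show that $a\in B$.

Let $K$ be a rose with petals $b_i,s_j,a$, together with one 2-cell expressing $a$ as a word in the $b_i$ and $s_j$. Map $K$ to $Y$ accordingly, so that the union $K_0$ of the petals $a,b_i$ misses $y$. Take a connected $K_1$ from Proposition 2.1, applied to the constant section. By $(*)$, $\pi_1K_1$ maps into $\Gamma\cap A$.

Attach a cone to each component of $\operatorname{Fr}K_1$. The map extends over the resulting complex $\widehat K$, and $\pi_1\widehat K$ is a quotient of $\pi_1K$. By van Kampen's theorem $\pi_1\widehat K=G_1*G_2$, where $G_1$ is the image of $\pi_1K_1$.

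Apply Lemma 2.5 to the subgroup generated by the petals $b_i$. The group $\Gamma$ is generated by the image of $G_1$ and $q$ elements, so $q\ge r$ by minimality. Hence $p=0$, and $G_1$ is generated by the $b_i$. Since $G_1$ contains the petal $a$, we get $a\in B$. ∎

## 3. Compressing a boundary

In Sections 3 and 4, homology has coefficients in $\mathbb Z/2$ and all 3-manifolds are oriented.

A compact 3-manifold $N$ with $\partial N=F\sqcup F'$ is *split* if the images of $H_1(F)$ and $H_1(F')$ in $H_1(N)$ meet only in $0$.

Let $V$ be a connected noncompact 3-manifold with compact nonempty boundary $F_0$. We call $V$ *admissible* if it is obtained by stacking compact *layers* $N_1,N_2,\dots$, with $\partial N_i=F_{i-1}\sqcup F_i$, all but finitely many of which are split. A loop in $V$ is *vanishing* if it is null-homotopic in $V^+$.

Given a null-homotopy $D\to V^+$ of a loop in $V$, consider the component of the preimage of $V$ that contains $\partial D$. It is a planar surface with one boundary circle, and it is mapped properly to $V$. By the classification of surfaces it has the form $Q=D\setminus Z$, where $Z\subset\operatorname{int}D$ is compact and totally disconnected.

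Thus every vanishing loop bounds a proper map $f:D\setminus Z\to V$. We call this a *virtual disc*. It extends continuously to $D\to V^+$ by sending $Z$ to $\infty$. In particular, every loop in a virtual disc is vanishing.

**Lemma 3.1.**

1. *Let $C\subset\operatorname{int}C'$ be compact 3-manifolds such that $H_1(C)\to H_1(C')$ is zero. Then $N=C'\setminus\operatorname{int}C$ is split.*
2. *In an admissible manifold every vanishing loop is null-homologous.*

*Proof.* (1) Let $x\subset\partial C$ and $x'\subset\partial C'$ be cycles that are homologous in $N$, and let $S$ be a relative 2-cycle of $N$. The part of $\partial S$ in $\partial C$ bounds a chain $c$ in $\operatorname{int}C'$. Since $x'$ is null-homologous in $C'$, we have $x'\cdot S=x'\cdot(S+c)=0$. By duality, $x'=0$ in $H_1(N)$.

(2) A virtual disc gives a locally finite chain bounded by the loop. Cut this chain along the two sides of a split layer $N_i$ lying beyond the loop. The loop is homologous to a cycle in $F_{i-1}$, and that cycle is homologous in $N_i$ to a cycle in $F_i$. So it bounds. ∎

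Let $V$ be admissible and triangulated, and let $\overline V\to V$ be the regular cover with deck group $A(V)$. The loops of $\overline V$ are exactly the lifts of vanishing loops. For a set $\Omega$ of vertices, let $\delta\Omega$ be the set of edges with exactly one endpoint in $\Omega$.

**Lemma 3.2.** *Let $a$ be a loop in $\partial\overline V$ transverse to the 1-skeleton. There is a set $\Omega$ of vertices of $\overline V$ such that:*

- *$\delta\Omega$ contains only finitely many lifts of each edge of $V$;*
- *an edge of $\partial\overline V$ lies in $\delta\Omega$ exactly when $a$ crosses it an odd number of times.*

*In particular, every component of $\partial\overline V$ is planar.*

*Proof.* The projection of $a$ bounds a virtual disc $f:Q=D\setminus Z\to V$. Put it in general position, with $f^{-1}(\partial V)=\partial D$. It lifts to a map $\bar f:Q\to\overline V$ with boundary $a$.

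Counting intersections of $\bar f$ with edges gives a 1-cocycle. As $f$ is proper, this cocycle is supported on finitely many lifts of each edge. It suffices to show that it is a coboundary. Equivalently, $\bar f$ must have even intersection with every loop $b$ in $\operatorname{int}\overline V$.

The projection of $b$ bounds a virtual disc $f':Q'=D\setminus Z'\to\operatorname{int}V$, with a lift $\bar f'$ bounded by $b$. Make $f'$ and $f'|\partial D$ transverse to $f$. Then
$$J=\{(x,x')\in Q\times Q':f(x)=f'(x')\}$$
is a 1-manifold with finite boundary $\partial J=J\cap(Q\times\partial D)$. The corresponding set for the extended maps $D\to V^+$ is the compact set
$$\widehat J=J\cup(Z\times Z')\subset D\times D .$$

*Claim. Every path component of $\widehat J$ contains an even number of points of $\partial J$.*

A component of $\widehat J$ is a continuum that is locally connected outside the totally disconnected set $Z\times Z'$. If a continuum is not locally connected, the set of points where local connectivity fails contains a nondegenerate continuum [Wh, Chapter I, §12]. So each component of $\widehat J$ is locally connected, and hence path connected.

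Each component has an open and closed neighbourhood $S$ in $\widehat J$ containing no further points of $\partial J$. It remains to show that $|S\cap\partial J|$ is even.

Cover $Z$ by the interiors of finitely many small disjoint discs $D_i\subset\operatorname{int}D$, and likewise cover $Z'$ by discs $D'_j$. Choose them in general position, and so small that each set $\widehat J\cap(D_i\times D'_j)$ lies in $S$ or misses $S$. Removing the interiors of these boxes from $S$ leaves a compact 1-manifold. So it is enough to show that $J$ meets the boundary of each box in an even number of points.

Put $X=f|(D_i\setminus Z)$ and $X'=f'|(D'_j\setminus Z')$. The number in question is $X\cdot\partial X'+\partial X\cdot X'$ modulo 2. By Lemma 3.1 there are finite chains $c,c'$ in $\operatorname{int}V$ with $\partial c=\partial X$ and $\partial c'=\partial X'$. A locally finite cycle has zero intersection with the boundary of a finite chain. Applying this to $X+c$ and $X'+c'$ gives
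$$X\cdot\partial X'=c\cdot\partial c'=\partial c\cdot c'=\partial X\cdot X' .$$
This proves the claim.

Fix $x_0\in\partial D$. For $(x,x')\in\widehat J$, follow $f$ along a path in $D$ from $x_0$ to $x$, and then follow $f'$ along a path from $x'$ to $x_0$. Let $\lambda(x,x')$ be the homotopy class of this path in $V^+$. The function $\lambda$ is constant on path components of $\widehat J$.

For $(x,x')\in J$, the equality $\bar f(x)=\bar f'(x')$ holds exactly when $\lambda(x,x')$ is the projected class of a path in $\overline V$ from $\bar f(x_0)$ to $\bar f'(x_0)$. By the claim, an even number of points of $\partial J$ have this property. These points are the intersections of $\bar f$ with $b$. So $\Omega$ exists.

It follows that any two loops in the orientable surface $\partial\overline V$ have even intersection number. Its components are therefore planar. ∎

Let $\alpha$ be a simple closed curve in $F=\partial V$, with annular neighbourhood $R$. Let $V^\sharp$ be $V$ with a 2-handle attached along $R$. Its boundary $F_\alpha$ is $F$ compressed along $\alpha$.

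Let $V^\natural$ be $V^\sharp$ with a 1-handle attached to the two new discs of $F_\alpha$. The side $R'$ of this 1-handle is a copy of $R$ with the same boundary. So there is a natural homeomorphism $\iota:F\to\partial V^\natural$ that is the identity outside $\operatorname{int}R$.

**Proposition 3.3.** *Let $V$ be admissible, and suppose that $F=\partial V$ is not $\pi_1$-injective in $V^+$. Then there is an essential simple closed curve $\alpha\subset F$ with the following property. If $K'$ is a subpolyhedron of a 2-complex $K$ and $\varphi:K'\to F$ extends to a map $K\to V^+$, then $\iota\varphi$ extends to a map $K\to(V^\natural)^+$.*

*Proof.* Maskit's planarity theorem [Mas] states that the subgroup defining a regular planar cover of a closed orientable surface is normally generated by powers of finitely many disjoint simple loops. By Lemma 3.2, some essential simple closed curve $\alpha\subset F$ therefore has finite order in $A(V)$. The lifts of $R$ to $\overline V$ are disjoint compact annuli.

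Triangulate $V$ so that $R$ is a subcomplex with no interior vertices, and so that each interior edge of $R$ joins its two boundary circles $\alpha_-$ and $\alpha_+$. By Corollary 2.4 and simplicial approximation, we may assume that $\varphi$ is simplicial and that its extension $f$ sends the edges of $K$ to edge paths in a finite connected subcomplex $L\supset F$. The homotopy of $\varphi$ can be undone at the end by homotopy extension.

Let $\overline L$ be a component of the preimage of $L$, and let $H\le A(V)$ be its stabilizer.

*Step 1: a nested cut.* Call a set $\Omega$ of vertices of $\overline L$ an *$\alpha$-cut* if $\delta\Omega$ is finite and its edges over $F$ are exactly the interior edges of one lift $R(\Omega)$ of $R$. Lemma 3.2, applied to a component of the preimage of $\alpha$, shows that $\alpha$-cuts exist. Call an $\alpha$-cut *minimal* if $|\delta\Omega|$ is least possible.

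Both sides of a minimal cut span connected subgraphs. Otherwise a component missing $R(\Omega)$ could be moved to the other side.

We use the uncrossing argument of Dunwoody and Krön [Kr]. The *corners* of two cuts are the four intersections of their sides. The cuts are *nested* if some corner is empty, and they *cross* otherwise.

An edge lies in only finitely many coboundaries of a given size with both sides connected [Kr, Lemma 2.1]. If a minimal cut $\Omega'$ crosses $\Omega$, then $\delta\Omega'$ contains an edge of any given finite connected subgraph containing $\delta\Omega$. So the number $m(\Omega)$ of minimal cuts crossing $\Omega$ is finite.

Suppose that minimal cuts $\Omega,\Omega'$ cross. Then two opposite corners $\Omega_1,\Omega_2$ are $\alpha$-cuts:

- If $R(\Omega)=R(\Omega')$, take the corners containing the two boundary circles of this annulus.
- Otherwise, let $X$ be the side of $\Omega$ containing $R(\Omega')$, and $X'$ the side of $\Omega'$ containing $R(\Omega)$. Take $X\setminus X'$ and $X'\setminus X$.

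Since $|\delta\Omega_1|+|\delta\Omega_2|\le|\delta\Omega|+|\delta\Omega'|$, both corners are minimal. A cut crossing one of these corners crosses $\Omega$ or $\Omega'$, and a cut crossing both corners crosses both $\Omega$ and $\Omega'$ [Kr, Lemma 3.1]. Moreover, $\Omega$ and $\Omega'$ cross each other but cross neither corner. Hence
$$m(\Omega_1)+m(\Omega_2)<m(\Omega)+m(\Omega').$$
Consequently a minimal cut $\Omega$ with $m(\Omega)$ least possible is nested with all its $H$-translates.

Choose the side $\Omega$ that contains the boundary circle of $R(\Omega)$ over $\alpha_+$. Suppose that $g\in H$ preserves $R(\Omega)$. Then $g\Omega$ meets $\Omega$, and their complements also meet. So one contains the other, and they are equal because $g$ has finite order. Thus the translates of $\Omega$ correspond bijectively to the lifts of $R$ in $\overline L$, and no translate is the complement of another.

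Any two vertices of $\overline L$ are separated by finitely many translates. The translates are therefore the edges of an $H$-tree $T$ [DD, Chapter II]. There is an equivariant map $\pi$ from the vertices of $\overline L$ to those of $T$, such that the geodesic from $\pi(x)$ to $\pi(x')$ consists of the translates separating $x$ from $x'$. Orient the edge $g\Omega$ towards the side $g\Omega$.

*Step 2: the new map.* Fix an interior edge $c$ of $R$, running from $p\in\alpha_-$ to $\alpha_+$. Put $h=\iota(c)c^{-1}$, a loop at $p$ in $V^\natural$.

For a vertex $x$ of $\overline L$ and an edge $\varepsilon$ of $T$, choose a path in $\overline L$ from $x$ to a lift of $p$ on the annulus corresponding to $\varepsilon$. Let $q$ be its projection, and put
$$h(x,\varepsilon)=qhq^{-1}.$$
This is a well-defined homotopy class in $(V^\natural)^+$, because both $\alpha_-$ and the projections of loops of $\overline L$ are null-homotopic there.

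Let $\omega$ be an edge path in $L$, with a lift from $x$ to $x'$. Let $\varepsilon_1^{s_1}\cdots\varepsilon_n^{s_n}$, with $s_i=\pm1$, be the geodesic from $\pi(x)$ to $\pi(x')$. Define a path class in $(V^\natural)^+$ by
$$\Psi(\omega)=h(x,\varepsilon_1)^{s_1}\cdots h(x,\varepsilon_n)^{s_n}\,\omega .$$
By equivariance this does not depend on the lift. It respects concatenation, because $\omega\,h(x',\varepsilon)\,\omega^{-1}=h(x,\varepsilon)$ and backtracking in $T$ cancels. It sends vanishing loops to the trivial class.

If $\omega$ is an edge of $F$ that is not interior to $R$, then $\Psi(\omega)=\omega=\iota(\omega)$. If $\omega$ crosses $R$ from $\alpha_-$ to $\alpha_+$, write $\omega\simeq qcq'$ in $R$, with $q\subset\alpha_-$ and $q'\subset\alpha_+$. Then
$$\Psi(\omega)=qhq^{-1}\omega=q\,\iota(c)\,q'=\iota(\omega).$$

Map $K'$ by $\iota\varphi$, and map each other edge $e$ of $K$ by a representative of $\Psi(f(e))$. The boundary of every remaining triangle becomes null-homotopic in $(V^\natural)^+$. So the map extends over $K$. ∎

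## 4. Replacing infinity by a compact manifold

**Theorem 4.1.** *Let $V$ be admissible, let $K'$ be a subpolyhedron of a 2-complex $K$, and let $\varphi:K'\to\partial V$ be a PL map that extends to $K\to V^+$. Then there is a compact oriented 3-manifold $M$ with $\partial M=\partial V$ such that $\varphi$ extends to $K\to M$.*

*Proof.* Call $(K,K',\varphi:K'\to F)$ a *problem* if it satisfies these hypotheses for some admissible manifold with boundary $F$. A *step* for the problem consists of:

- a connected split manifold $N$ with $\partial N=F\sqcup F'$;
- an admissible manifold $V'$ with boundary $F'$;
- an extension $g:K\to(N\cup_{F'}V')^+$ of $\varphi$.

The connectivity requirements on $N$ and $V'$ cost nothing. We may replace either one by the connected sum of its components, after pushing $g$ off finitely many small balls. This preserves the homological conditions. We do so without comment below.

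Every problem has a step. Indeed, if a layer $N_i$ of $V$ is split, so is $N_1\cup\dots\cup N_i$, as one sees by cutting a homology along $F_{i-1}$.

The *complexity* of a step is the sum of the squares of the genera of the components of $F'$. Compression along an essential simple closed curve lowers this sum.

Start with the given problem $(K_0,K_0',\varphi_0)$ on $F_0=\partial V$. Given the problem on $F_{k-1}$, choose a step $(N_k,V'_k,g_k)$ of least complexity, and write $\partial N_k=F_{k-1}\sqcup F_k$. Make $g_k$ PL over a neighbourhood of $N_k$. The next problem is
$$K_k=g_k^{-1}\big((V'_k)^+\big),\qquad K'_k=g_k^{-1}(F_k),\qquad\varphi_k=g_k|K'_k .$$

For $k\ge0$ put $V_k=N_{k+1}\cup N_{k+2}\cup\cdots$. This manifold is admissible. Define a map $K_k\to V_k^+$ to be $g_i$ on $g_i^{-1}(N_i)$ for each $i>k$, and to be $\infty$ on $\bigcap_iK_i$.

The pieces $g_i^{-1}(N_i)$ are closed, only consecutive ones meet, and the maps agree on the overlaps. They form a locally finite family away from $\bigcap_iK_i$. The complement of the pieces of index at most $i$ is open and maps into $V_i^+$. So the map is continuous, and **$\varphi_k$ extends to a map $K_k\to V_k^+$.**

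We claim that the following hold for every $k\ge1$.

(i) *$F_k$ is $\pi_1$-injective in $N_k$.*

Otherwise the loop theorem gives a compressing disc. Transfer a neighbourhood of this disc from $N_k$ to $V'_k$. What remains of $N_k$ is split: its first homology injects into $H_1(N_k)$, and cycles on the compressed surface can be pushed into $F_k$. We obtain a step of smaller complexity, a contradiction.

(ii) *$F_k$ is $\pi_1$-injective in $V_k^+$.*

Otherwise Proposition 3.3 gives a curve $\alpha$ and an extension $K_k\to(V_k^\natural)^+$ of $\iota\varphi_k$. Combine it with $g_k$ over $N_k$ to get a map
$$K_{k-1}\to(N_k\cup_\iota V_k^\natural)^+ .$$
Seen from $N_k$, the 1-handle of $V_k^\natural$ is a 2-handle attached along $\alpha$. Thus $N_k\cup_\iota V_k^\natural=N^*\cup V_k^\sharp$, where $N^*$ is $N_k$ with this 2-handle added.

The manifold $V_k^\sharp$ is admissible. The manifold $N^*$ is split, since a class from $F_{k-1}$ that is homologous in $N^*$ into $(F_k)_\alpha$ is homologous in $N_k$ into $F_k$. Again we have a step of smaller complexity, a contradiction.

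By (i) and (ii), the decomposition
$$V_0^+=N_1\cup\dots\cup N_k\cup V_k^+$$
gives a graph of groups with injective edge maps. Hence $\pi_1(N_1\cup\dots\cup N_k)$ injects into $\pi_1V_0^+$ for every $k$. So $\pi_1V_0\to\pi_1V_0^+$ is injective.

By Corollary 2.4, $\varphi$ has an extension $K\to V_0^+$ that sends the 1-skeleton into $V_0$. By injectivity, the triangles outside $K'$ can be refilled inside $V_0$. The image then lies in some $N_1\cup\dots\cup N_k$. Cap off $F_k$ with handlebodies to obtain $M$. ∎

*Proof of Theorem C.* Exhaust $W$ by compact submanifolds, each having trivial first homology image in the next. By Lemma 3.1(1), the connected sum $V$ of the components of $W\setminus\operatorname{int}C$ is admissible. Push $f$ off the balls used to form the sum. Apply Theorem 4.1 to the complex $f^{-1}(W^+\setminus\operatorname{int}C)$ and its subpolyhedron $f^{-1}(\partial C)$. Put $P=C\cup M$. ∎

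## 5. One knot controls an embedding

Call two embeddings into $S^3$ *equivalent* if they differ by an orientation-preserving PL homeomorphism of $S^3$.

**Proposition 5.1.** *Let $C$ be a compact connected oriented 3-manifold with nonempty boundary. There is a knot $\kappa\subset\operatorname{int}C$ with the following property. Let $\mathcal E$ be a family of orientation-preserving PL embeddings $e:C\to S^3$ such that:*

- *they all assign the same linking number to each pair of disjoint loops in $C$;*
- *the knots $e(\kappa)$ have only finitely many types.*

*Then $\mathcal E$ contains only finitely many equivalence classes.*

*Proof.* **The graph.** Write $C$ as a handlebody of genus $g\ge4$ with 2-handles and a collar attached. As a spine of the handlebody take the 1-skeleton $G$ of the prism over a $(g-1)$-gon. This is a simple cubic graph with no cut vertex and no bridge.

Let $\Theta$ be the line graph of $G$. Its vertices are the midpoints of the edges of $G$, and its edges form one triangle around each vertex of $G$. Embed $\Theta$ so that these triangles bound discs whose union is a spine of the handlebody. Then:

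1. $\Theta$ is 4-valent, has no loops, and remains connected after deleting any vertex.
2. Every edge cut of $\Theta$ has at least four edges. Indeed, a cut contains zero or two edges of each triangle, and a cut involving just one triangle would give a cut vertex of $G$.
3. Each edge of $\Theta$ lies on a cycle bounding an embedded disc in $C$.
4. $C$ is obtained from a regular neighbourhood of $\Theta$ by adding 2-handles and a collar.

**The knot.** The quotient of the figure-eight knot exterior by a strong inversion is a ball $B$, whose branch set $t$ consists of two arcs. With cone angle $\pi$ along $t$, the interior of $(B,t)$ is a finite-volume hyperbolic orbifold.

Homeomorphisms of $(B,t)$ induce only finitely many mapping classes of the sphere $\partial B$ with its four marked points. To see this, lift them to the knot exterior, where they preserve the meridian and the longitude up to sign. Then use the fact that the map from this mapping class group to $PGL_2(\mathbb Z)$ has finite kernel.

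Choose small balls $B_v$ about the vertices of $\Theta$. Replace each pair $(B_v,B_v\cap\Theta)$ by $(B,t)$, connecting the strands as an Euler circuit of $\Theta$ does. The result is a knot $\kappa$.

**The balls are canonical.** Let $e\in\mathcal E$. Let $\mathcal O$ be $S^3$ with cone angle $\pi$ along $e(\kappa)$, and let $\mathcal O_0$ be the complement of the interiors of the balls $e(B_v)$.

The orbifold $\mathcal O_0$ is irreducible. By (2), a sphere in $\mathcal O_0$ meeting the knot at most twice has all the balls on one side. The other side is a ball that meets the knot in at most a subarc of one edge. This arc is unknotted by (3), since the unknot has no nontrivial summand.

The boundary of $\mathcal O_0$ is incompressible. The boundary of a compressing disc would divide the four marked points of some $e(\partial B_v)$ into two pairs. The disc has at most one cone point, and by parity it has none. It would then disconnect $\Theta$ minus $v$, contrary to (1).

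So $\mathcal O$ is irreducible, and the $e(B_v)$ are disjoint hyperbolic suborbifolds with incompressible Euclidean boundary. By Bonahon and Siebenmann [BS], a closed orientable irreducible 3-orbifold has a minimal splitting along incompressible Euclidean 2-suborbifolds into Seifert and atoroidal pieces, and this splitting is unique up to isotopy. The $e(B_v)$ are among its pieces: split $\mathcal O_0$ further and discard superfluous 2-suborbifolds, which changes the hyperbolic pieces only by collars.

**Recovering the embedding.** There are finitely many knot types, and each has finitely many pieces. So we may divide $\mathcal E$ into finitely many subfamilies and replace embeddings by equivalent ones, so that within a subfamily $e(\kappa)$ and every $e(B_v)$ are independent of $e$.

By the finiteness of mapping classes, we may divide further and assume that the embeddings agree on each $\partial B_v$. We show that two embeddings $e,e'$ in such a subfamily are equivalent.

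We now forget the tangles inside the balls. By coning, arrange that $e=e'$ on each $B_v$. The image of each edge outside the balls is the strand of the knot with the given endpoints, so we can also arrange that $e=e'$ on $\Theta$.

By uniqueness of regular neighbourhoods, $e$ and $e'$ then agree on a regular neighbourhood of $\Theta$, except for some number $n_i$ of full twists on the 1-handle about each edge $i$. By (2) and Menger's theorem, there are two cycles of $\Theta$ whose only common edge is $i$. The twists change the linking number of disjoint push-offs of these cycles by $\pm n_i$. Hence $n_i=0$.

Finally, add the 2-handles of (4) one at a time. Each complementary region of a connected compact submanifold of $S^3$ is irreducible. Properly embedded discs with the same boundary in an irreducible manifold are isotopic relative to the boundary. So $e$ and $e'$ can be made to agree on each 2-handle in turn, and then on the collar. ∎

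## 6. Proof of Theorem A

We use two further results. The first combines [AL, Theorem 1.1] with the Gordon–Luecke theorem [GL].

**Theorem 6.1 (Agol–Liu).** *A finitely generated group with first Betti number one surjects onto the groups of only finitely many knots in $S^3$.*

**Lemma 6.2.** *Let $E$ be a knot exterior in $S^3$. Let $\Lambda\le\pi_1E$ be a finitely generated subgroup that contains the peripheral subgroup and has cyclic abelianization. Then $\Lambda=\pi_1E$.*

*Proof.* The cover $E_\Lambda$ has a boundary torus $T$ that maps homeomorphically to $\partial E$. By McCullough's relative core theorem [McC], there is a compact submanifold $E_0\subset E_\Lambda$ with $E_0\cap\partial E_\Lambda=T$ whose inclusion induces an isomorphism on $\pi_1$.

The total genus of $\partial E_0$ is at most $b_1(E_0)\le1$. So the other components of $\partial E_0$ are spheres. Since $E_\Lambda$ is aspherical, each of them bounds a compact submanifold, which must lie on the side away from $T$. Thus $E_\Lambda$ is compact with boundary $T$, and the covering has degree one. ∎

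**(a)⇒(b).** Take $S^3$ as the compact space.

**(b)⇒(c).** Let $W$ be open in a compact $LC^1$ space $X$. We may assume that $X$ is connected. Removing an open tubular neighbourhood of $\kappa$ leaves a compact connected $LC^1$ space $X_\kappa$. The fundamental group of such a space is finitely generated [Ste, Lemma 1.1].

Sending $X\setminus W$ to $\infty$ gives a continuous map $X_\kappa\to W_\kappa^+$ that is the identity on $W_\kappa$. So $A(W_\kappa)$ lies in a finitely generated subgroup of $\pi_1W_\kappa^+$. By Theorem B it is finitely generated.

**(c)⇒(a).** Orient $W$. Exhaust it by compact connected submanifolds $C_1\subset C_2\subset\cdots$, with $C_j\subset\operatorname{int}C_{j+1}$ and $\pi_1C_j\to\pi_1C_{j+1}$ trivial. Let $\kappa_j\subset\operatorname{int}C_j$ be the knot given by Proposition 5.1, with tubular neighbourhood $\nu_j\subset\operatorname{int}C_j$.

*Step 1: a fixed complex for each knot.* Since $W$ is simply connected, $H_1(W_{\kappa_j};\mathbb Z)$ is generated by a meridian. The same is true of the abelianization of $A(W_{\kappa_j})$.

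Wedge onto the torus $\partial\nu_j$ finitely many circles representing generators of $A(W_{\kappa_j})$. In this group each generator, and also a longitude, equals a power of the meridian times a product of commutators of words in the generators. Attach one 2-cell for each of these finitely many relations. We obtain a connected 2-complex $K_j$ and a map
$$f_j:K_j\to W_{\kappa_j}^+\subset W^+ .$$
This map is the identity on $\partial\nu_j$ and sends the circles into $W$. The group $H_1(K_j;\mathbb Z)$ is cyclic.

*Step 2: embeddings of compact parts.* Fix $k$. Choose a compact connected submanifold $C\supset C_k$ containing the images of the circles of $K_1,\dots,K_k$. Choose a larger compact connected submanifold $C'$ such that $\pi_1C\to\pi_1C'$ is trivial. Make the $f_j$ PL over a neighbourhood of $C'$.

Apply Theorem C to $C'$ and $K_1\sqcup\dots\sqcup K_k$. We get a closed oriented manifold $P\supset C'$ and maps
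$$K_j\to P\setminus\operatorname{int}\nu_j\qquad(j\le k)$$
that are unchanged on the tori and circles.

The inclusion of $C$ lifts to the universal cover $\widetilde P$. The group $\pi_1K_j$ is generated by loops mapping into $C$, so the maps of the $K_j$ lift compatibly.

Every compact subset of $\widetilde P$ has a neighbourhood that embeds in $S^3$. Indeed, by prime decomposition and Perelman's geometrization theorem [MT], $\widetilde P$ is assembled along spheres, in the pattern of a tree, from punctured copies of $S^3$, $\mathbb R^3$ and $S^2\times\mathbb R$.

We therefore obtain an orientation-preserving embedding $e_k:C\to S^3$ and maps
$$K_j\to S^3\setminus\operatorname{int}e_k(\nu_j)\qquad(j\le k)$$
that agree with $e_k$ on $\partial\nu_j$. By Lemma 6.2 these maps are surjective on fundamental groups.

*Step 3: passing to a limit.* Fix $j$. The group $\pi_1K_j$ does not depend on $k$, has first Betti number one, and surjects onto the group of $e_k(\kappa_j)$ for all $k\ge j$. By Theorem 6.1 these knots have finitely many types.

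For $k>j$ the embeddings $e_k|C_j$ all give the same linking numbers, because these can be computed from 2-chains in $C_{j+1}$. By Proposition 5.1 the $e_k|C_j$ fall into finitely many equivalence classes.

Choose infinite sets of indices $I_1\supset I_2\supset\cdots$ such that the embeddings $e_k|C_j$ with $k\in I_j$ are all equivalent. The class chosen for $C_{j+1}$ restricts to the class chosen for $C_j$. So we can inductively choose representatives $C_j\to S^3$, each extending the previous one.

Their union is an injective continuous map $W\to S^3$. It is an open embedding by invariance of domain. Since $W$ is noncompact, the image omits a point. Hence $W$ embeds in $\mathbb R^3$. ∎

## 7. Simple connectivity cannot be dropped

**Proposition 7.1.** *There is an open 3-manifold $W$, homotopy equivalent to a circle, such that $W^+$ is $LC^1$ but $W$ embeds in no compact 3-manifold.*

*Proof.* Let $T'\subset T$ be a tubular neighbourhood of Mazur's curve [Maz] in a solid torus, and put $L=T\setminus\operatorname{int}T'$. This is the exterior of the Mazur link, a hyperbolic two-bridge link with unknotted components and linking number one.

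Let $W$ be a union of solid tori $T_0\subset T_1\subset\cdots$ in which each pair $(T_{i+1},T_i)$ is a copy of $(T,T')$. Identify the outer solid torus of each copy with the inner one of the next using $n$ meridional twists, where $n$ will be chosen large. Each inclusion is a homotopy equivalence, so $W\simeq S^1$.

*The space $W^+$ is $LC^1$.* Killing the longitude of $T$ in $\pi_1L$ gives the group of an unknot, which is generated by the meridian of $T$. So $\pi_1\partial T$ normally generates $\pi_1L$.

Put $V_i=W\setminus\operatorname{int}T_i$. Every loop in $V_i$ is then a product of conjugates of loops in $V_{i+1}$. As in the proof of Proposition 2.1, it is null-homotopic in $V_i^+$.

Next consider a proper line in $V_i$. Join its two ends by a sequence of paths tending to infinity, and fill the resulting loops by discs shrinking to $\infty$. This shows that the line, closed up at $\infty$, is null-homotopic in $V_i^+$.

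An arbitrary loop at $\infty$ consists of countably many such lines, and for each $m$ all but finitely many of them lie in $V_m$. They can therefore be contracted simultaneously. Thus every $V_i^+$ is simply connected, and $W^+$ is $LC^1$.

*Nonembedding.* Call a pair $(s,s')$ of slopes on $\partial T$ and $\partial T'$ *exceptional* if $s'$ bounds a disc in the Dehn filling $L(s)$. By Thurston's Dehn filling theorem there are finitely many exceptional pairs. The two slopes of such a pair are homologous in $L$, so one is a meridian exactly when the other is.

The pair of meridians is not exceptional. If it were, Mazur's curve in $S^1\times S^2$ would meet a sphere once, and integral surgery on it would give $S^3$. But Mazur's surgery gives a manifold that is not simply connected [Maz].

We can therefore choose $n$ so that the gluing matches no outer slope of an exceptional pair with an inner slope of an exceptional pair.

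Suppose that $W$ lies in a compact 3-manifold $M$. After passing to the orientation cover and doubling, we may assume that $M$ is closed and orientable. The tori $\partial T_i$ are pairwise nonparallel in $M\setminus\operatorname{int}T_0$, and they are incompressible on their inner sides. By Haken finiteness, for all large $i$ some slope $s_i$ on $\partial T_i$ bounds a disc outside $T_i$.

Then $M\setminus\operatorname{int}T_{i+1}$ is the connected sum of a closed manifold and a solid torus with meridian $s_{i+1}$. Hence $(s_{i+1},s_i)$ is exceptional for all large $i$. This contradicts the choice of $n$. ∎

## References

- [AL] I. Agol, Y. Liu, *Presentation length and Simon's conjecture*, J. Amer. Math. Soc. 25 (2012); arXiv:1006.5262.
- [BM] M. G. Brin, D. R. McMillan, Jr., *Generalized three-manifolds with zero-dimensional nonmanifold set*, Pacific J. Math. 97 (1981).
- [BS] F. Bonahon, L. C. Siebenmann, *The characteristic toric splitting of irreducible compact 3-orbifolds*, Math. Ann. 278 (1987).
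- [BT] M. G. Brin, T. L. Thickstun, *3-manifolds which are end 1-movable*, Mem. Amer. Math. Soc. 411 (1989).
- [DD] W. Dicks, M. J. Dunwoody, *Groups acting on graphs*, Cambridge University Press, 1989.
- [Du] M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985).
- [GL] C. McA. Gordon, J. Luecke, *Knots are determined by their complements*, J. Amer. Math. Soc. 2 (1989).
- [Gu] S. Gu, *Contractible open manifolds which embed in no compact, locally connected and locally 1-connected metric space*, Algebr. Geom. Topol. 21 (2021); arXiv:1809.02628.
- [GWZ] S. Gu, J. Wang, Y. Zou, *Nonembeddable contractible open manifolds arising from Whitehead doubling*, arXiv:2510.06598.
- [Ha] W. Haken, *Some results on surfaces in 3-manifolds*, in Studies in Modern Topology, 1968, 39–98.
- [KM] J. M. Kister, D. R. McMillan, Jr., *Locally euclidean factors of $E^4$ which cannot be imbedded in $E^3$*, Ann. of Math. 76 (1962).
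- [Kr] B. Krön, *Cutting up graphs revisited – a short proof of Stallings' structure theorem*, Groups Complex. Cryptol. 2 (2010); arXiv:1003.1096.
- [Mas] B. Maskit, *A theorem on planar covering surfaces with applications to 3-manifolds*, Ann. of Math. 81 (1965).
- [Maz] B. Mazur, *A note on some contractible 4-manifolds*, Ann. of Math. 73 (1961).
- [McC] D. McCullough, *Compact submanifolds of 3-manifolds with boundary*, Quart. J. Math. Oxford 37 (1986).
- [MT] J. Morgan, G. Tian, *The geometrization conjecture*, Clay Mathematics Monographs 5, 2014.
- [MW] R. Messer, A. Wright, *Embedding open 3-manifolds in compact 3-manifolds*, Pacific J. Math. 82 (1979).
- [Sta] J. R. Stallings, *A topological proof of Grushko's theorem on free products*, Math. Z. 90 (1965).
- [Ste] R. W. Sternfeld, *A contractible open n-manifold that embeds in no compact n-manifold*, Ph.D. thesis, University of Wisconsin–Madison, 1977.
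- [T1] T. L. Thickstun, *An extension of the loop theorem and resolutions of generalized 3-manifolds with 0-dimensional singular set*, Invent. Math. 78 (1984).
- [T2] T. L. Thickstun, *Strongly acyclic maps and homology 3-manifolds with 0-dimensional singular set*, Proc. London Math. Soc. 55 (1987).
- [Tu] T. W. Tucker, *Non-compact 3-manifolds and the missing-boundary problem*, Topology 13 (1974).
- [Wh] G. T. Whyburn, *Analytic topology*, Amer. Math. Soc. Colloquium Publications 28, 1942.
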